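\documentclass{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\br}{br}
\newcommand{\Z}{\mathbb Z}
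\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\bP}{\mathbf P}

\title{Volumes of Picard groups and zeta functions of arithmetic surfaces at $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lichtenbaum and Ramachandran: Lichtenbaum's formula for $\zeta^*(X,1)$ holds for an arithmetic surface $X$ exactly when the Birch--Swinnerton-Dyer formula holds for its Jacobian. One volume computation on $X$ replaces the theory of N\'eron models of Jacobians, and global duality is needed only away from the bad fibres.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $F$ be a number field and $S=\Spec\cO_F$. Let $X$ be an arithmetic surface over $S$, that is, a regular scheme, flat and projective over $S$, whose generic fibre $X_0$ is a smooth geometrically connected curve. Write $g$ for the genus of $X_0$ and $J$ for its Jacobian. The closed points of $X$ define the zeta function
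\[
\zeta(X,s)=\prod_{x}\bigl(1-N(x)^{-s}\bigr)^{-1}.
\]
A general conjecture of Lichtenbaum \cite{Li} expresses its leading coefficient at $s=1$ as an Euler characteristic $\chi(X,1)$. Lichtenbaum and Ramachandran \cite{LR} proved that this case of the conjecture amounts to the conjecture of Birch and Swinnerton-Dyer for $J$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{History}
Over finite fields, the corresponding equivalence was predicted by Artin and Tate \cite{Ta}. A direct proof emerged from work of Gordon \cite{Go}, Milne \cite{Mi}, Gonz\'alez-Avil\'es \cite{GA}, Liu--Lorenzini--Raynaud \cite{LLR} and Geisser \cite{Ge}. Two shorter proofs, both still relying on \cite{LLR}, are in \cite{LRS}. Over number fields there are \cite{LR} and the parallel work of Flach and Siebel \cite{FS} on the conjecture of Flach and Morin.

The proof in \cite{LR} matches the invariants of $X$, one at a time, with those of the N\'eron model $\mathcal J$ of $J$. Besides the height formula of Faltings and Hriljac, it needs:
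\begin{enumerate}
\item[(a)] the theorem of \cite{LLR} that the kernel and cokernel of $H^1(X,\cO_X)\to\Lie\mathcal J$ have equal length;
\item[(b)] the results of Raynaud and Bosch--Liu \cite{BL} on the component groups of $\mathcal J$, and a consequence drawn from them in \cite{FS};
\item[(c)] the invariant cycle theorem for the bad fibres \cite{Bl};
\item[(d)] a comparison of two integral structures on $\Lie\mathcal J$ and of the resulting period matrices;
\item[(e)] Geisser's formula relating the orders of $\Br(X)$ and $\Sha(J/F)$. Its proofs in \cite{Ge} and \cite{FS} rest on Saito's duality theory \cite{Sa1} for the whole surface $X$, bad fibres included.
\end{enumerate}

\subsection{The conjecture and the main theorem}
The number $\chi(X,1)$ is defined in \S\ref{euler}.

\begin{conjecture}[Lichtenbaum]\label{conjL}
The group $\Br(X)$ is finite, and $\zeta^*(X,1)=\pm\chi(X,1)$ up to a power of two.
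\end{conjecture}

\begin{theorem}[Lichtenbaum--Ramachandran]\label{main}
Conjecture \ref{conjL} holds for $X$ if and only if the Birch--Swinnerton-Dyer conjecture (Conjecture \ref{bsd}) holds for $J$, up to sign and a power of two.
\end{theorem}

Conjecture \ref{conjL} does not determine the power of two, so this is also the sense of the equivalence in \cite{LR}. We shall deduce it from an exact identity. Put
\[
L_X(s)=\frac{\zeta(S,s)\,\zeta(S,s-1)}{\zeta(X,s)},\qquad
\Br(X)'=\Ker\Bigl(\Br(X)\to\bigoplus_{v\mid\infty}\Br(X_{F_v})\Bigr).
\]
In the next statement, $h$ is the class number of $F$ and $\delta$ is the index of $X_0$. The discriminants $\Delta$ and the period $\Omega$ are defined in \S\ref{secL}, and the global volume $P_J$ in \S\ref{secB}.

\begin{theorem}\label{exact}
(i) $\Br(X)$ is finite if and only if $\Sha(J/F)$ is finite.

(ii) $\zeta(X,s)$ continues meromorphically to $s=1$ if and only if $L(J,s)$ does, and then
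\[
\ord_{s=1}L_X(s)-\rank\Pic^0(X)=\ord_{s=1}L(J,s)-\rank J(F).
\]

(iii) If the groups in (i) are finite and the continuations in (ii) exist, then
\[
\frac{L_X^*(1)}{\kappa\cdot\Omega\cdot\delta^2h^2\cdot\Delta(\Pic^0(X))\cdot[\Br(X)']}
=\frac{L^*(J,1)}{P_J\cdot\Delta(J(F))\cdot[\Sha(J/F)]},
\]
where $\kappa$ is the power of two given by \eqref{kappa}.
\end{theorem}

This exact form agrees with the one in \cite{FS}. No further hypothesis is made on $X$: it may have multiple fibres and no section, $H^1(X,\cO_X)$ may have torsion, and $g$ may be zero.

\subsection{The method and its sources}
In Tate's formulation of the Birch--Swinnerton-Dyer conjecture, any lattice in $\Lie J$ may be used to normalize the measures. We use $H^1(X,\cO_X)$. The volume of $J(F_v)$ can then be read off from the exponential sequence of $X$, at the finite places as well as the infinite ones. The resulting formula (Proposition \ref{local}) makes (a)--(d) unnecessary. As for (e), we prove Geisser's formula by taking Euler characteristics in two exact sequences of complexes. Saito's duality on $X$ is replaced by Poitou--Tate duality for $\mu_n$ over an open part of $S$ where $X$ is smooth and $n$ is invertible. The general duality theorems that we quote are stated in \S\ref{duality}.

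Several ideas are borrowed. Reading local factors as volumes goes back to Tate \cite{Ta} and Bloch--Kato \cite{BK}; Sato \cite{Sato} has local formulas of this kind at integers $r\ge2$. Flach and Siebel \cite[\S2]{FS} compare $\cO$ and $\cO^\times$ on a formal scheme by the logarithm, in order to evaluate a correction factor. The normalization step in Lemma \ref{cnf} is the one used by Jordan and Poonen \cite{JP} for reduced affine curves. Comparing both $\Br(X)$ and $\Sha(J/F)$ with $H^1(F,\Pic_{X_0/F})$ is the strategy of \cite{Mi,GA,Ge}. Lemma \ref{middle} adapts the usual proof of the Cassels--Tate sequence, and is in essence dual to the local-global theorem for zero-cycles on curves of Saito \cite{Sa3} and Colliot-Th\'el\`ene \cite{CT}. The linear algebra of \S\ref{secL} is a condensed form of that in \cite{LR}.

\subsection{Plan of the paper}
The two conjectures are made explicit in \S\ref{secL} and \S\ref{secB}. The local volumes are computed in \S\ref{secV}, and the two finite groups are compared in \S\ref{secS}. These results are multiplied together in \S\ref{secP}.

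\subsection*{Notations}
The symbols $d_F,h,R,w,r_1,r_2$ have the meaning they have in the class number formulas
\begin{equation}\label{dedekind}
\zeta^*(S,0)=-\frac{hR}{w},\qquad \zeta^*(S,1)=\frac{2^{r_1}(2\pi)^{r_2}hR}{w\sqrt{|d_F|}};
\end{equation}
a star denotes a leading Laurent coefficient. The set of infinite places is $S_\infty$, and $F_\infty=F\otimes_\Q\R$. By $v\in S$ we mean a finite place, with completed local ring $\cO_v$ and residue field $k(v)$ of order $q_v$. The fibre of $X$ over $v$ is $X_v$, its set of irreducible components is $I_v$, and $\Sigma$ is the finite set of $v\in S$ for which $X_v$ is not smooth. The notation $\Pic^0$ always refers to line bundles of degree zero on the generic fibre.

For an abelian group $A$, we write $[A]$ for its order, $A_{tor}$ for its torsion subgroup, $A_\R=A\otimes_\Z\R$ and $A^\vee=\Hom(A,\Q/\Z)$. If a homomorphism $f$ has finite kernel and cokernel, we put $\ind(f)=[\Coker f]/[\Ker f]$. This is multiplicative under composition.

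For $K=F$ or $F_v$, put
\[
\delta_K=(\Z:\deg\Pic(X_K)),\qquad \alpha_K=(J(K):\Pic^0(X_K)),\qquad \epsilon_K=\alpha_K\delta_K .
\]
We omit the subscript $F$ and shorten $F_v$ to $v$. By \eqref{hs} below, $J(K)/\Pic^0(X_K)$ embeds in the kernel of $\Br(K)\to\Br(X_K)$, which is killed by $\delta_K$. Hence $\alpha_v$ is finite, and so is $\alpha$ by the Mordell--Weil theorem. It also follows that $\epsilon_v=1$ if $\delta_v=1$, and that $\epsilon_v$ divides $4$ for $v\in S_\infty$.

\section{Statement of Lichtenbaum's conjecture}\label{secL}

\subsection{Covolumes}
Let $A$ be a finitely generated abelian group. Given a Haar measure on $A_\R$, put
\[
\cov(A)=\vol(A_\R/A)/[A_{tor}].
\]
This is multiplicative in a short exact sequence, if the middle term carries the product of the measures on the outer terms. If $A_\R$ has a definite symmetric pairing, we use the Euclidean measure and put $\Delta(A)=\cov(A)^2$. Thus $\Delta(A)$ is the absolute value of a Gram determinant, divided by $[A_{tor}]^2$. On $J(F)$ we use the N\'eron--Tate pairing.

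Let $A^0,\dots,A^k$ be finitely generated groups, and let $E$ be an exact sequence $0\to A^0_\R\to\dots\to A^k_\R\to0$. Haar measures on the images of the $k$ inner maps determine measures on all the terms, and
\[
\chi(E)=\prod_i\cov(A^i)^{(-1)^i}
\]
does not depend on their choice. Up to sign, it is the determinant of $E$ divided by $\prod_i[A^i_{tor}]^{(-1)^i}$, which is the Euler characteristic used in \cite{Li,LR}.

\subsection{The Arakelov pairing}
For $v\in S$, let $R_v=\Z^{I_v}/\Z X_v$ be the group of divisors supported on $X_v$, modulo the whole fibre. It is zero for $v\notin\Sigma$. The Arakelov pairing on $\Pic^0(X)$ has the following properties.
\begin{itemize}
\item A component $\Gamma$ of $X_v$ pairs with a line bundle $L$ to $(L\cdot\Gamma)\log q_v$, where $L\cdot\Gamma=\deg_{k(v)}(L|_\Gamma)$. The resulting pairing on $(R_v)_\R$ is negative definite \cite[Theorem 9.1.23]{Liu}. It defines $\Delta(R_v)$.
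\item On the orthogonal complement of the vertical divisors in $\Pic^0(X)_\R$, it is the negative of the pull-back of the N\'eron--Tate pairing (Faltings \cite{Fa}, Hriljac \cite{Hr}).
\end{itemize}

\begin{lemma}\label{height}
The group $\Pic^0(X)$ is finitely generated, the pairing on $\Pic^0(X)_\R$ is negative definite, and
\[
h^2\,\Delta(\Pic^0(X))=\alpha^2\,\Delta(J(F))\prod_{v\in\Sigma}\Delta(R_v).
\]
\end{lemma}

\begin{proof}
As $X$ is regular, $\Pic^0(X)\to\Pic^0(X_0)$ is onto. A rational function with vertical divisor lies in $F^\times$, so the kernel is $(\bigoplus_v\Z^{I_v})/\operatorname{div}(F^\times)$. Hence $\Pic^0(X)$ has a filtration with successive quotients
\[
\Pic(S),\qquad \bigoplus_{v\in\Sigma}R_v,\qquad \Pic^0(X_0).
\]
By the two properties above, the pairing is negative definite and these quotients have covolumes $1/h$, $\prod_v\cov(R_v)$ and $\alpha\cov(J(F))$.
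\end{proof}

\subsection{The Euler characteristic $\chi(X,1)$}\label{euler}
We specialize the definitions of \cite{Li} to $X$ and $r=1$, with the conventions of \cite[\S2]{LR}. Assume that $\Br(X)$ is finite. The Weil-\'etale groups $H^i_W=H^i_W(X,\Z(1))$ vanish unless $1\le i\le5$. One has $H^1_W=\cO_F^\times$ and $H^2_W=\Pic(X)$, the group $H^5_W$ has order $w$, and there are exact sequences
\[
0\to\Br(X)^\vee\to H^3_W\to\Hom(\Pic(X),\Z)\to0,\qquad
0\to(\Pic(X)_{tor})^\vee\to H^4_W\to\Hom(\cO_F^\times,\Z)\to0.
\]

Let $X(\CC)$ be the space of complex points of $X$ as a scheme over $\Z$, and let $H^j_+=H^j(X(\CC),2\pi i\Z)^{\operatorname{Gal}(\CC/\R)}$. The inclusion $2\pi i\Z\subset\cO$ induces period maps $\gamma_j$, and so exact sequences
\[
B(j,1):\qquad 0\to\Ker\gamma_j\to(H^j_+)_\R\xrightarrow{\gamma_j}H^j(X,\cO_X)_\R\to\Coker\gamma_j\to0 .
\]
The map $\gamma_0$ embeds $H^0_+=(2\pi i\Z)^{r_2}$ in $F_\infty$, and the traces $F_v\to\R$ identify its cokernel with $\R^{S_\infty}$. The map $\gamma_1$ is an isomorphism. Finally $H^2(X,\cO_X)=0$ and $H^2_+=\Z^{S_\infty}$. The lattices in $\Coker\gamma_0$ and $\Ker\gamma_2$ cancel from \eqref{defchi} below, and we take $\Z^{S_\infty}$ for both. The last ingredient is the exact sequence
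\[
C(1):\qquad 0\to(H^1_W)_\R\to\Coker\gamma_0\to(H^3_W)_\R\to(H^2_W)_\R\to\Ker\gamma_2\to(H^4_W)_\R\to0 .
\]
Of its five inner maps, the first is Dirichlet's regulator and the fourth is $L\mapsto\deg(L)\cdot(1,\dots,1)$. The fifth and the second are their transposes. The third is restriction to $\Pic^0(X)$, followed by the isomorphism $\Hom(\Pic^0(X),\R)\cong\Pic^0(X)_\R$ given by the Arakelov pairing. By definition,
\begin{equation}\label{defchi}
\chi(X,1)=\frac{\chi(C(1))}{[H^5_W]}\cdot\frac{\chi(B(1,1))}{\chi(B(0,1))\,\chi(B(2,1))}.
\end{equation}
Define the period of $X$, using any one Haar measure on $H^1(X,\cO_X)_\R$, by
\[
\Omega=\cov(\gamma_1H^1_+)/\cov(H^1(X,\cO_X)).
\]

\begin{proposition}\label{chi}
One has
\[
\chi(X,1)=\frac{(2\pi)^{r_2}R^2}{w^2\sqrt{|d_F|}}\cdot\frac{1}{\Omega\cdot\delta^2\cdot\Delta(\Pic^0(X))\cdot[\Br(X)]}.
\]
\end{proposition}

\begin{proof}
The description of the $\gamma_j$ gives $\chi(B(0,1))=\sqrt{|d_F|}/(2\pi)^{r_2}$, $\chi(B(1,1))=1/\Omega$ and $\chi(B(2,1))=1$.

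Let $W\subset\Z^{S_\infty}$ be the subgroup of vectors with sum zero. The images of the five maps in $C(1)$ are spanned by $W$, $\Z\deg$, $\Pic^0(X)$, $\Z(1,\dots,1)$ and $\Hom(W,\Z)$. Give the third image its Euclidean measure, and normalize the other four so that these lattices have covolume one. With $t=[\Pic(X)_{tor}]$ and $c=\cov(\Pic^0(X))$, the six groups in $C(1)$ have covolumes
\[
\frac Rw,\qquad 1,\qquad \frac1{\delta\,c\,t\,[\Br(X)]},\qquad \delta\,c,\qquad 1,\qquad\frac1{R\,t}.
\]
Hence $\chi(C(1))=R^2/(w\,\delta^2c^2[\Br(X)])$. Now substitute in \eqref{defchi}.
\end{proof}

\section{The conjecture of Birch and Swinnerton-Dyer in Tate's form}\label{secB}

Write $L(J,s)=\prod_{v\in S}L_v(J,q_v^{-s})^{-1}$ for the $L$-function of $J$, and put
\[
E_v(s)=(1-q_v^{-s})(1-q_v^{1-s})\,\zeta(X_v,s),\qquad\text{so that}\qquad L_X(s)=\prod_{v\in S}E_v(s)^{-1}.
\]
For $v\notin\Sigma$, Weil's formula for the zeta function of a smooth curve says that $E_v(s)=L_v(J,q_v^{-s})$. For $v\in\Sigma$, we need only know that $L_v(J,\cdot)$ is a polynomial which does not vanish at $q_v^{-1}$.

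Let $V=\Lie J=H^1(X_0,\cO)$. Choose Haar measures $\vol_v$ on $V\otimes_FF_v$ for $v\in S$, and $\vol_\infty$ on $V_\R$. We require that for one, and hence every, $\cO_F$-lattice $\Lambda\subset V$, the numbers $\vol_v(\Lambda\otimes\cO_v)$ are almost all $1$ and
\begin{equation}\label{adm}
\vol_\infty(V_\R/\Lambda)\prod_{v\in S}\vol_v(\Lambda\otimes\cO_v)=1 .
\end{equation}
These measures on the Lie algebras determine Haar measures on the compact Lie groups $J(F_v)$ and $J(F_\infty)$. The global volume of $J$ is
\begin{equation}\label{PJ}
P_J=\vol_\infty(J(F_\infty))\prod_{v\in S}\frac{\vol_v(J(F_v))}{L_v(J,q_v^{-1})},
\end{equation}
where almost all factors are $1$. Two choices of measures differ by constants with product $1$, so $P_J$ is independent of the choice.

\begin{conjecture}[Birch--Swinnerton-Dyer, Tate \cite{Ta}]\label{bsd}
The group $\Sha(J/F)$ is finite, and
\[
L^*(J,1)=P_J\cdot\Delta(J(F))\cdot[\Sha(J/F)].
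\]
\end{conjecture}

As usual, Conjectures \ref{conjL} and \ref{bsd} presuppose continuation to $s=1$.

\begin{remark}
The conjecture is stated in \cite{LR} in the equivalent form given by Gross \cite[\S2]{Gr}. That form is \eqref{PJ} for the choice $\Lambda=\Lie\mathcal J$, with $\vol_v(\Lambda\otimes\cO_v)=1$ for all $v\in S$. Indeed, $\mathcal J^0(\cO_v)$ then has volume $[\mathcal J^0(k(v))]/q_v^g=L_v(J,q_v^{-1})$, so the factor at $v$ is the Tamagawa number $c_v$. If $\eta$ is a non-zero invariant $g$-form on $J$ and $\eta(\bigwedge^g\Lambda)=\mathfrak a^{-1}$, then $\Lambda$ has covolume $|d_F|^{g/2}/N(\mathfrak a)$ for the measure $|\eta|$. So the infinite factor is $N(\mathfrak a)\,|d_F|^{-g/2}\int_{J(F_\infty)}|\eta|$, as in Gross's formula. N\'eron models play no further part in the proof.
\end{remark}

\section{Computation of the local volumes}\label{secV}

Put $M=H^1(X,\cO_X)$ and $M_v=M\otimes_{\cO_F}\cO_v$. From now on, $\vol_\infty$ is the measure for which $\cov(M)=1$, and $\vol_v$ is the measure which gives the image of $M_v$ the volume $1/[(M_v)_{tor}]$. Since $[M_{tor}]=\prod_v[(M_v)_{tor}]$, condition \eqref{adm} holds with $\Lambda=M/M_{tor}$.

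\subsection{The infinite places}
The exponential sequence on $X(\CC)$ identifies $J(F\otimes_\Q\CC)$ with the quotient of $M\otimes_\Z\CC$ by $H^1(X(\CC),2\pi i\Z)$, compatibly with complex conjugation. So the identity component of $J(F_\infty)$ is $M_\R/\gamma_1H^1_+$, and
\begin{equation}\label{arch}
\vol_\infty(J(F_\infty))=[\pi_0J(F_\infty)]\cdot\Omega .
\end{equation}

\subsection{A class number formula}
Let $Z$ be a scheme of pure dimension one which is proper over a finite ring. The normalization of $Z_{red}$ is a disjoint union of smooth connected curves $Z_i$ ($i\in I$), with finite constant fields $k_i$. Taking the degree over $k_i$ on each $Z_i$ defines the multidegree $\Pic(Z)\to\Z^I$. Let $\Pic^\tau(Z)$ be its kernel.

\begin{lemma}\label{cnf}
The multidegree is surjective, $\Pic^\tau(Z)$ is finite, and $\zeta(Z,s)$ has a pole of order $\#I$ at $s=1$. Moreover
\[
\zeta^*(Z,1)\prod_{i\in I}\log[k_i]=\frac{a(Z)}{b(Z)},\qquad\text{where}\quad
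a(Z)=\frac{[H^0(Z,\cO_Z)]}{[H^1(Z,\cO_Z)]},\quad b(Z)=\frac{[H^0(Z,\cO_Z^\times)]}{[\Pic^\tau(Z)]}.
\]
\end{lemma}

\begin{proof}
For smooth curves these are the classical theorems of F.~K.~Schmidt. We reduce to that case in two steps. Cohomology is taken in the Zariski topology, so $H^2$ vanishes.

First let $Z'\subset Z$ be defined by an ideal $\mathcal I$ of square zero. The surjections $\cO_Z\to\cO_{Z'}$ and $\cO_Z^\times\to\cO_{Z'}^\times$ have isomorphic kernels $\mathcal I\cong1+\mathcal I$. Hence $\Pic(Z)\to\Pic(Z')$ is onto with finite kernel, and
\[
a(Z)/a(Z')=[H^0(\mathcal I)]/[H^1(\mathcal I)]=b(Z)/b(Z').
\]
Since $\zeta(Z,s)=\zeta(Z',s)$, we may assume that $Z$ is reduced.

Now let $\nu:\tilde Z\to Z$ be the normalization. For a singular point $x$, let $A_x$ be its local ring and $\tilde A_x$ the normalization of $A_x$. The cokernels of $\cO_Z\to\nu_*\cO_{\tilde Z}$ and $\cO_Z^\times\to\nu_*\cO_{\tilde Z}^\times$ are supported at these points, and $H^1(Z,\nu_*\cO_{\tilde Z}^\times)=\Pic(\tilde Z)$ because $\nu$ is finite. Hence $\Pic(Z)\to\Pic(\tilde Z)$ is onto with finite kernel, and
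\[
\frac{a(Z)}{b(Z)}=\frac{a(\tilde Z)}{b(\tilde Z)}\prod_x\frac{(\tilde A_x^\times:A_x^\times)}{(\tilde A_x:A_x)}.
\]
Both indices can be computed modulo the conductor, where the rings are finite. In a finite ring, the proportion of units is $\prod_{\mathfrak m}(1-N(\mathfrak m)^{-1})$, the product being over the maximal ideals. So the factor at $x$ is
\[
\bigl(1-N(x)^{-1}\bigr)^{-1}\prod_{\nu(y)=x}\bigl(1-N(y)^{-1}\bigr).
\]
The product of these factors is the value of $\zeta(Z,s)/\zeta(\tilde Z,s)$ at $s=1$.
\end{proof}

\subsection{The finite places}

\begin{proposition}\label{local}
For $v\in S$, the function $E_v(s)$ has a pole of order $\rank R_v$ at $s=1$, and
\[
\vol_v(J(F_v))=\epsilon_v\cdot\Delta(R_v)\cdot E_v^*(1).
\]
If $v\notin\Sigma$, then $\epsilon_v=1$ and the factor at $v$ in \eqref{PJ} is $1$.
\end{proposition}

\begin{proof}
Write $K=F_v$, $q=q_v$ and $I=I_v$, and let $p$ be the residue characteristic. Let $\cX$ be the regular scheme $X\otimes_{\cO_F}\cO_v$, so that $H^0(\cX,\cO)=\cO_v$ and $H^1(\cX,\cO)=M_v$. Let $Z\subset\cX$ be the closed subscheme defined by $p^2$, and put $n=[\cO_v/p^2]$. Since $\zeta(Z,s)=\zeta(X_v,s)$, Lemma \ref{cnf} gives the order of the pole.

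Let $\Pic^\tau(\cX)$ be the inverse image of $\Pic^\tau(Z)$ in $\Pic(\cX)$. We shall compute the volume along a homomorphism
\[
\phi:\ M_v\xrightarrow{\ \theta\ }\Pic^\tau(\cX)\xrightarrow{\ \rho\ }\Pic^0(X_K)\hookrightarrow J(K),
\]
in which $\theta$ is an exponential and $\rho$ is restriction.

\emph{Step 1: the map $\theta$.} Let $\hat\cX$ be the $p$-adic completion of $\cX$. Its affine rings $A$ are $p$-adically complete and without $p$-torsion, so $x\mapsto\exp(p^2x)$ is an isomorphism $A\to1+p^2A$. This gives an exact sequence of Zariski sheaves
\[
0\to\cO_{\hat\cX}\xrightarrow{\ \exp(p^2\,\cdot\,)\ }\cO_{\hat\cX}^\times\to\cO_Z^\times\to0 .
\]
By the theorem on formal functions and Grothendieck's existence theorem \cite[4.1.5, 5.1.4]{EGA}, $\cX$ and $\hat\cX$ have the same coherent cohomology and the same Picard group. So we obtain an exact sequence
\begin{equation}\label{expseq}
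0\to(\cO_v/p^2)^\times\to H^0(Z,\cO_Z^\times)\to M_v\xrightarrow{\ \theta\ }\Pic(\cX)\to\Pic(Z)\to0,
\end{equation}
which stays exact with $\Pic^\tau$ in place of $\Pic$. Hence $\theta:M_v\to\Pic^\tau(\cX)$ has $\ind(\theta)=n(1-q^{-1})/b(Z)$. The sheaf $\cO_Z$ is a successive extension of $\log_qn$ copies of $\cO_{X_v}$, each of Euler characteristic $1-g$, so $a(Z)=n^{1-g}$. Lemma \ref{cnf} now gives
\begin{equation}\label{theta}
\ind(\theta)=n^g\,(1-q^{-1})\,\zeta^*(X_v,1)\prod_{i\in I}\log[k_i].
\end{equation}

\emph{Step 2: the map $\rho$.} Intersection with the components of $X_v$ defines a map $\Pic(\cX)\to\Hom(\Z^I,\Z)$ with kernel $\Pic^\tau(\cX)$. By \eqref{expseq} and Lemma \ref{cnf}, its image $N$ has index $\prod_if_i$, where $[k_i]=q^{f_i}$.

Let $m=[(R_v)_{tor}]$; this is the greatest common divisor of the multiplicities in $X_v$. Evaluation at $X_v\in\Z^I$ maps $\Hom(\Z^I,\Z)$ onto $m\Z$, with kernel $\Hom(R_v,\Z)$. It maps $N$ onto $\delta_v\Z$, because $L\cdot X_v=\deg(L_K)$ and $\Pic(\cX)\to\Pic(X_K)$ is onto. Therefore $N^0=N\cap\Hom(R_v,\Z)$ has index $(m/\delta_v)\prod_if_i$ in $\Hom(R_v,\Z)$.

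The group $\Pic^0(\cX)$ contains $\Pic^\tau(\cX)$ with quotient $N^0$. As in the proof of Lemma \ref{height}, it also contains $R_v$ with quotient $\Pic^0(X_K)$. So $\rho$ and the map $R_v\to N^0$ have the same kernel and the same cokernel. By the definition of $\Delta$, one has $\ind(R_v\to\Hom(R_v,\Z))=m\,\Delta(R_v)/(\log q)^{\#I-1}$. Dividing by the index of $N^0$, we get
\begin{equation}\label{rho}
\ind(\rho)=\frac{\delta_v\,\Delta(R_v)\log q}{\prod_{i\in I}\log[k_i]}.
\end{equation}

\emph{Step 3: the volume.} Write $M_v=M'\oplus(M_v)_{tor}$, and represent an $\cO_v$-basis of $M'$ by \v Cech cocycles $x_1,\dots,x_g$ on a finite affine cover of $\cX$. Let $A$ be the $p$-adic completion of $\cO_v[u_1,\dots,u_g]$. The cocycle $\exp(p^2\sum u_jx_j)$ defines a line bundle on the $p$-adic completion of $\cX\otimes A$, hence on $\cX\otimes A$ by the existence theorem. The resulting morphism $\Spec A[1/p]\to\Pic_{X_K/K}$ induces $\phi$ on the points $u\in\cO_v^g=M'$, so $\phi|_{M'}$ is $K$-analytic. Modulo $(u_1,\dots,u_g)^2$ the cocycle is $1+p^2\sum u_jx_j$. By the definition of the identification $H^1(X_K,\cO)=\Lie J_K$, the derivative of $\phi$ at $0$ is therefore multiplication by $p^2$.

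It follows that $\phi$ maps a small open subgroup $M''\subset M'$ isomorphically onto an open subgroup of $J(K)$, of volume $n^{-g}\vol_v(M'')=n^{-g}/(M_v:M'')$. Thus
\[
\vol_v(J(K))=n^{-g}\,\frac{(J(K):\phi M'')}{(M_v:M'')}=n^{-g}\ind(\phi)=n^{-g}\ind(\theta)\ind(\rho)\,\alpha_v .
\]
Since $E_v^*(1)=(1-q^{-1})(\log q)\,\zeta^*(X_v,1)$, the formula follows from \eqref{theta} and \eqref{rho}.

If $v\notin\Sigma$, then $X_v$ is geometrically integral. So $N=\Hom(\Z^I,\Z)$ and $m=1$ in Step 2, which gives $\delta_v=1$ and $\epsilon_v=1$. The volume is then $E_v(1)=L_v(J,q^{-1})$.
\end{proof}

\section{Comparison of $\Br(X)$ and $\Sha(J/F)$}\label{secS}

In this section $v$ runs over all places of $F$ unless stated otherwise. We prove the following formula of Geisser \cite{Ge}, in the exact form due to Flach and Siebel \cite{FS}.

\begin{proposition}\label{global}
The group $\Br(X)'$ is finite if and only if $\Sha(J/F)$ is finite, and then
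\[
[\Br(X)']\cdot\epsilon^2=[\Sha(J/F)]\prod_v\epsilon_v .
\]
\end{proposition}

\subsection{Preliminaries on duality}\label{duality}
Let $\bP=\Pic_{X_0/F}$, and let $K$ be $F$ or $F_v$. Since $\Br(X_{\bar K})=0$ and $H^3(K,\mathbb G_m)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{hs}
0\to\Pic(X_K)\to\bP(K)\to\Br(K)\to\Br(X_K)\to H^1(K,\bP)\to0 .
\end{equation}
The degree map gives an exact sequence
\begin{equation}\label{degseq}
0\to J(K)\to\bP(K)\to\Z\to H^1(K,J)\to H^1(K,\bP)\to0 .
\end{equation}
Let $\beta_K=(\bP(K):\Pic(X_K))$ and $\delta'_K=(\Z:\deg\bP(K))$. Filtering $\bP(K)$ by $J(K)$ shows that $\beta_K=\alpha_K\delta_K/\delta'_K$, that is,
\begin{equation}\label{eps}
\beta_K\,\delta'_K=\epsilon_K .
\end{equation}

We use three standard duality theorems.

\smallskip
\noindent\textbf{(D1) Local duality.} Evaluation at closed points, followed by corestriction and the invariant map, defines a pairing $\langle\ ,\ \rangle_v:\Br(X_{F_v})\times\Pic(X_{F_v})\to\Q/\Z$ with trivial kernel on the left. For finite $v$, this is due to Lichtenbaum \cite{Li69}. For real $v$, it follows from Witt's theorem \cite{Wi} that evaluation embeds $\Br(X_\R)$ in $(\Z/2)^{\pi_0(X(\R))}$. For complex $v$ the Brauer group is zero.

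If $b\in\Br(X_{F_v})$ and $\xi\in H^1(F_v,J)$ have the same image in $H^1(F_v,\bP)$, and $D\in\Pic^0(X_{F_v})$, then $\langle b,D\rangle_v$ is Tate's pairing of $\xi$ with $D$, for a suitable sign convention. This is an identity of cocycles in the Brauer group of the base field, and holds at every place \cite[\S4]{Li69}.

\smallskip
\noindent\textbf{(D2) The Cassels--Tate sequence} \cite[I.6.13, I.6.26]{ADT}. Tate's pairings define a complex
\[
H^1(F,J)\to\bigoplus_vH^1(F_v,J)\to J(F)^\vee\to0,
\]
which is exact if $\Sha(J/F)$ is finite.

\smallskip
\noindent\textbf{(D3) The Poitou--Tate sequence} (\cite[Theorem B]{GS}; see also \cite{Sa2} and \cite[II.7.7]{ADT}). Let $T$ be a finite set of places containing $S_\infty$, $\Sigma$ and the divisors of an integer $n\ge1$, and let $U=S\setminus T$. Then $G=H^2(X_U,\mu_n)$ is finite, and
\[
G\to\bigoplus_{v\in T}\hat H^2(X_{F_v},\mu_n)\to G^\vee
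\]
is exact. The second map is the sum of the symmetric pairings $(\ ,\ )_v$ given by cup product and trace. Here $\hat H^2=H^2$ for finite $v$. For infinite $v$ it is Tate's modification, which receives a map from $H^2$ preserving the pairing. Since $X_U$ is smooth and proper over $U$, this is classical duality over $U$ combined with Poincar\'e duality for curves.

\smallskip
We also need a well-known description of the Brauer group; compare \cite[Lemma 2.6]{Mi}.

\begin{lemma}\label{purity}
For a non-empty open $U\subset S$, the group $\Br(X_U)$ consists of the classes in $\Br(X_0)$ which vanish on $X_{F_v}$ for all $v\in U$.
\end{lemma}

\begin{proof}
One inclusion holds because $\Br(X\otimes\cO_v)=0$ \cite[III, 2.5 and 3.1]{GB}. Conversely, $\Br(X_U)$ is the group of classes over the function field that are unramified along every prime divisor of $X_U$ \cite[II, 2.3]{GB}. The completion of the function field along a component of $X_v$ contains the function field of $X_{F_v}$. So a class which vanishes on $X_{F_v}$ vanishes over this completion, and is unramified along that component.
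\end{proof}

\subsection{Four complexes}
Consider the following complexes, placed in degrees $0,1,2$:
\[
\begin{array}{lccccc}
\cD_F:&\Br(F)&\longrightarrow&\bigoplus_v\Br(F_v)&\longrightarrow&\Z^\vee,\\[3pt]
\cD_X:&\Br(X_0)&\longrightarrow&\bigoplus_v\Br(X_{F_v})&\longrightarrow&\Pic(X_0)^\vee,\\[3pt]
\cD_\bP:&H^1(F,\bP)&\longrightarrow&\bigoplus_vH^1(F_v,\bP)&\longrightarrow&\Pic^0(X_0)^\vee,\\[3pt]
\cD_J:&H^1(F,J)&\longrightarrow&\bigoplus_vH^1(F_v,J)&\longrightarrow&J(F)^\vee.
\end{array}
\]
The first is the acyclic complex of class field theory, and the last is that of (D2). In $\cD_X$, the first map lands in the direct sum by Lemma \ref{purity}, since every class extends to some $X_U$. The second map is $\sum_v\langle\ ,\ \rangle_v$, and the composite is zero by reciprocity in the residue fields of the closed points of $X_0$. Pull-back and the dual of the degree define a map $\cD_F\to\cD_X$. We define $\cD_\bP$ to be its cokernel, which has the terms shown by \eqref{hs}. Note that
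\[
H^0(\cD_X)=\Br(X)',\qquad H^0(\cD_J)=\Sha(J/F),
\]
the first by Lemma \ref{purity}.

\begin{lemma}\label{middle}
If $\Br(X)'$ is finite, then $H^1(\cD_X)=0$.
\end{lemma}

\begin{proof}
Let $(b_v)\in\bigoplus_v\Br(X_{F_v})$ be orthogonal to $\Pic(X_0)$, and let $m\ge1$ kill it. Put $d=[\Br(X)']$ and $n=dm$. Choose $T$, $U$ and $G$ as in (D3), with $b_v=0$ for $v\notin T$. For $Y=X_U$ or $X_{F_v}$ we have the Kummer sequence
\[
0\to\Pic(Y)/n\xrightarrow{\ c\ }H^2(Y,\mu_n)\xrightarrow{\ \br\ }\Br(Y)[n]\to0 .
\]
On $X_{F_v}$, the projection formula for the inclusion of a closed point gives
\begin{equation}\label{proj}
(x,c(D))_v=\langle\br x,D\rangle_v .
\end{equation}
For $v\in T$, choose $x_v$ with $\br x_v=b_v$. Define a character of $G$ by $\lambda(y)=\sum_{v\in T}(x_v,y)_v$, and let $G_0=\{y\in G:\br y\in\Br(X)'\}$.

We claim that $\lambda(G_0)=0$. Let $y\in G_0$. On each $X_{F_v}$ with $v\in T$, we can write $y=c(D_v)$. The $d$-th power map $\mu_n\to\mu_m$ induces the projection $\Pic/n\to\Pic/m$, and it induces multiplication by $d$ on Brauer groups. Since $d\cdot\br y=0$, the image of $y$ in $H^2(X_U,\mu_m)$ is the class of some $D\in\Pic(X_U)$, and $D_v\equiv D$ modulo $m\Pic(X_{F_v})$. As $mb_v=0$, we get from \eqref{proj} that
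\[
\lambda(y)=\sum_{v\in T}\langle b_v,D_v\rangle_v=\sum_{v\in T}\langle b_v,D\rangle_v=0 .
\]

The characters $y\mapsto\sum_{v\in T}(c(D'_v),y)_v$, with $D'_v\in\Pic(X_{F_v})$, form a subgroup of $G^\vee$. By \eqref{proj}, (D1) and Lemma \ref{purity}, their common kernel is $G_0$. Since $G$ is finite, the claim shows that $\lambda$ is one of them. Replacing $x_v$ by $x_v-c(D'_v)$, we may assume that $\lambda=0$.

By (D3), some $y\in G$ now has the same image as $x_v$ in $\hat H^2(X_{F_v},\mu_n)$ for all $v\in T$. By \eqref{proj} and (D1), the class $\br y$ restricts to $b_v$ for $v\in T$. For $v\notin T$ it restricts to $0=b_v$, by Lemma \ref{purity}.
\end{proof}

\subsection{Proof of Proposition \ref{global}}
By (D1) and \eqref{degseq}, the natural maps form a surjection of complexes $\cD_J\to\cD_\bP$. So there are exact sequences
\[
0\to\cA\to\cD_F\to\cD_X\to\cD_\bP\to0,\qquad 0\to\cA'\to\cD_J\to\cD_\bP\to0 .
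\]
By \eqref{hs} and \eqref{degseq}, the three terms of the kernels have the following orders:
\[
\cA:\quad \beta,\ \ \prod_v\beta_v,\ \ \delta;\qquad\qquad \cA':\quad \delta',\ \ \prod_v\delta'_v,\ \ \alpha .
\]
These are finite by \eqref{eps} and Proposition \ref{local}. As $\cD_F$ is acyclic, the maps $H^i(\cD_X)\to H^i(\cD_\bP)\leftarrow H^i(\cD_J)$ have finite kernels and cokernels. For $i=0$, this proves the first assertion.

Suppose that both groups are finite. Then $H^1(\cD_J)=H^2(\cD_J)=0$ by (D2), and $H^1(\cD_X)=0$ by Lemma \ref{middle}. The top cohomology $H^2$ is right exact, so it vanishes for $\cD_\bP$, and then for $\cD_X$. Put $z(\cD)=\prod_i[H^i(\cD)]^{(-1)^i}$, which is multiplicative in exact sequences. Using \eqref{eps}, we obtain
\[
\frac{[\Sha(J/F)]}{[\Br(X)']}=\frac{z(\cD_J)}{z(\cD_X)}=z(\cA)\,z(\cA')=\frac{\beta\delta'\cdot\alpha\delta}{\prod_v\beta_v\delta'_v}=\frac{\epsilon^2}{\prod_v\epsilon_v}.
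\]
This is the required formula. \qed

\section{The proof of the main theorem}\label{secP}

\subsection{Proof of Theorem \ref{exact}}
By Witt's theorem in (D1), the index of $\Br(X)'$ in $\Br(X)$ is a finite power of two. So (i) follows from Proposition \ref{global}.

The Euler factors of $L(J,s)$ and $L_X(s)$ agree outside $\Sigma$, so
\begin{equation}\label{partial}
L(J,s)\prod_{v\in\Sigma}L_v(J,q_v^{-s})=L_X(s)\prod_{v\in\Sigma}E_v(s).
\end{equation}
Thus either function continues to $s=1$ if the other does. By Proposition \ref{local}, the last product has a pole of order $\sum_v\rank R_v$ there. By the proof of Lemma \ref{height}, this order is $\rank\Pic^0(X)-\rank J(F)$, which proves (ii).

Take leading coefficients in \eqref{partial} and divide by \eqref{PJ}. The bad factors $L_v(J,q_v^{-1})$ cancel, and \eqref{arch} and Proposition \ref{local} give
\begin{equation}\label{ratio}
\frac{L^*(J,1)}{P_J}=\frac{L_X^*(1)}{[\pi_0J(F_\infty)]\cdot\Omega\cdot\prod_{v\in\Sigma}\epsilon_v\,\Delta(R_v)} .
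\end{equation}
Lemma \ref{height} and Proposition \ref{global} say that
\[
\Delta(J(F))\prod_{v\in\Sigma}\Delta(R_v)=\frac{h^2\,\Delta(\Pic^0(X))}{\alpha^2},\qquad
[\Sha(J/F)]\prod_{v\in\Sigma}\epsilon_v=\frac{\alpha^2\delta^2\,[\Br(X)']}{\prod_{v\in S_\infty}\epsilon_v}.
\]
Dividing \eqref{ratio} by $\Delta(J(F))\,[\Sha(J/F)]$ therefore gives (iii), with
\begin{equation}\label{kappa}
\kappa=[\pi_0J(F_\infty)]\Big/\prod_{v\in S_\infty}\epsilon_v .
\end{equation}
Both the numerator and the denominator are powers of two. \qed

\subsection{Completion of the proof of Theorem \ref{main}}
By Theorem \ref{exact} (i) and (ii), either conjecture implies that both groups are finite and that both leading coefficients exist. Proposition \ref{chi}, the class number formulas \eqref{dedekind} and Theorem \ref{exact} (iii) then give
\begin{align*}
\frac{\chi(X,1)}{\zeta^*(X,1)}
&=-\frac{L_X^*(1)}{2^{r_1}\cdot\Omega\cdot\delta^2h^2\cdot\Delta(\Pic^0(X))\cdot[\Br(X)]}\\
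&=-\frac{\kappa}{2^{r_1}\,(\Br(X):\Br(X)')}\cdot\frac{L^*(J,1)}{P_J\cdot\Delta(J(F))\cdot[\Sha(J/F)]}.
\end{align*}
The first factor in the last line lies in $\pm2^\Z$. So the left side lies in $\pm2^\Z$ if and only if the second factor does. \qed

\end{document}
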